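# Threshold Edit Distance for Transducers with Copying

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two transducers are $k$-close if on every input their outputs are within edit distance $k$. For $k=0$ this is equivalence, which is decidable even for machines that copy intermediate results without restriction. For $k\ge1$, published algorithms handle one-way finite transducers. We show that $k$-closeness is decidable for copyful streaming string transducers (HDT0L systems) and for deterministic top-down tree-to-string transducers. The algorithm rests on two results about words: (1) for every $k$, the relation "edit distance at most $k$" is defined by polynomial equations in a finite-dimensional matrix representation of the free monoid, and (2) every system of word equations that are required to hold up to $k$ edits is equivalent to a finite subsystem. The case $k=0$ of (2) is Ehrenfeucht's conjecture.

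## 1. Introduction

*Edit distance between transducers.* The edit distance $\mathit{ed}(u,v)$ is the least number of insertions, deletions and substitutions of letters that turn $u$ into $v$. Following Aiswarya, Manuel and Sunny [1], the distance between two transducers with the same domain is the supremum, over all inputs, of the edit distance between their outputs. The *threshold edit distance* problem (TED), or $k$-closeness, asks whether this distance is at most a given $k$. The *finite edit distance* problem (FED) asks whether it is finite.

*Significance of the threshold problem.* An equivalence test rejects two programs as soon as their outputs differ in one letter. TED makes it possible to certify that the difference is always small. For example, start with registers $x=a$ and $y=b$, and execute $(x,y):=(xy,x)$ on each input letter. Let one machine output $xy$ and another $yx$. The outputs are exponentially long and never equal, but their distance is always 2.

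*Our models.* We consider copyful streaming string transducers (copyful SST), as in the example, and deterministic top-down tree-to-string transducers with regular look-ahead (yDT). Copyful SST are the automaton form of HDT0L systems [13], and they subsume deterministic two-way transducers. Both models are captured by parallel multiple context-free grammars [18].

*Previous results.* Ehrenfeucht conjectured that every system of word equations in finitely many variables is equivalent to a finite subsystem. Albert and Lawrence [2] and Guba [15] proved this using Hilbert's basis theorem. Together with Makanin's algorithm [16], it decides equivalence of HDT0L systems [9], and hence of copyful SST [13]. Equivalence of yDT was open for more than thirty years until Seidl, Maneth and Kemper proved it decidable [19].

Positive thresholds have been studied for one-way finite transducers. TED and FED are decidable for functional transducers [1] and for finite-valued ones [17], and the complexity under the Hamming distance is known [10]. These algorithms rely on outputs being produced from left to right with bounded delay. The algebraic methods for equivalence need no such property, but they apply to polynomial identities, and no such description of $\mathit{ed}(u,v)\le k$ was available. To our knowledge, TED was open for our models for every $k\ge1$.

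| Model | Equivalence | TED | FED |
|---|---|---|---|
| one-way, finite-valued | decidable [9] | decidable [1, 17] | decidable [1, 17] |
| copyful SST, HDT0L | decidable [9, 13] | **decidable (Thm. 13)** | open |
| yDT | decidable [19] | **decidable (Thm. 13)** | open |

*Table 1. Comparison problems for transducers. New results are in bold.*

*Our contributions.*

1. For every $k$ there is a morphism $\rho$ from words to matrices such that $\mathit{ed}(u,v)\le k$ is equivalent to a system of polynomial equations in $\rho(u)$ and $\rho(v)$ (Theorem 3).
2. Ehrenfeucht's compactness property holds for equations up to $k$ edits (Theorem 13(1)).
3. TED is decidable for copyful SST, for yDT, and for finite unions of such machines. Their distance is therefore computable whenever it is finite (Theorem 13(3)).

We obtain no complexity bound, and we do not decide FED.

*Related work.* Approximate versions of other problems on one-way transducers are studied in [11]. Göös et al. [14] express bounded Hamming distance by a polynomial test in a dimension independent of the word length. Their encoding is not required to respect concatenation, which is essential here. Randomised embeddings [8] resynchronise two words after each edit. Our numbering of positions has the same purpose, but it must be computed by a finite automaton. We also use pair replacement and block compression as in recompression [3], differences of factor counts as in [4], and a variant of the cancellation norm on free groups [6]. The final algorithm follows the scheme of [9, 19].

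## 2. Preliminaries

### 2.1 Words, series and transducers

**Words.** Fix a finite nonempty alphabet $\Gamma$, and let $E_k=\{(u,v)\in\Gamma^*\times\Gamma^* : \mathit{ed}(u,v)\le k\}$. We write $N_W(X)$ for the number of occurrences of a nonempty word $W$ as a factor of $X$. A *block* of a word is a maximal nonempty factor consisting of one repeated letter. We use the theorem of Fine and Wilf [12]: a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.

**Rational series.** A *rational function* is a map on words computed by an unambiguous one-way transducer. A *rational series* over a commutative ring is a map $u\mapsto\lambda\rho(u)\gamma$, where $\rho$ is a monoid morphism into square matrices and $\lambda,\gamma$ are vectors. Equivalently, it is computed by a weighted automaton [5].

Rational functions are closed under composition, and rational series are closed under precomposition with rational functions. Applying a ring homomorphism or a derivation $\partial$ to the values of a rational series gives a rational series. For a derivation, use the matrices $\begin{pmatrix}\rho&\partial\rho\\0&\rho\end{pmatrix}$.

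**Algebraic relations.** Let $\mathbb K=\mathbb Q(z_1,z_2,\dots)$. A relation $E\subseteq\Gamma^*\times\Gamma^*$ is *algebraic* if there are a morphism $\rho:\Gamma^*\to\mathbb K^{N\times N}$ and finitely many polynomials over $\mathbb K$ that all vanish at $(\rho(u),\rho(v))$ exactly when $(u,v)\in E$.

Finitely many morphisms can be combined into a block-diagonal one. Hence polynomial equations in the values of rational series at $u$ and $v$ define an algebraic relation. Likewise, algebraic relations are closed under finite intersections and, by multiplying polynomials, under finite unions. There are only countably many algebraic relations.

**Transducers.** A *copyful SST* is a deterministic finite automaton with finitely many registers, which hold words over $\Gamma$. Each transition simultaneously assigns to every register a concatenation of registers and letters. Each final state specifies such a concatenation as the output.

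A *yDT* has rules $q(f(x_1,\dots,x_m))\to w$, where $w$ is a word over $\Gamma$ and calls $q'(x_i)$. The rule is determined by $q$, $f$, and the states that a deterministic bottom-up automaton assigns to the subtrees.

**Grammars.** A *grammar* (a parallel multiple context-free grammar [18]) has finitely many nonterminals, each with an arity, and finitely many rules
$$A(\bar t)\leftarrow B_1(\bar x_1),\dots,B_m(\bar x_m)\qquad(m\ge0).$$
The variables on the right are pairwise distinct, and $\bar t$ is a tuple of words over $\Gamma$ and these variables. A variable may occur in $\bar t$ any number of times. The sets $[\![A]\!]$ are the least sets of tuples of words closed under the rules.

### 2.2 Problem statement

**Definition 1.**

1. A *$k$-constraint* over a finite set $X$ of variables is a positive Boolean combination of conditions $\mathit{ed}(\alpha,\beta)\le k'$, where $\alpha,\beta\in(X\cup\Gamma)^*$ and $k'\le k$. Its solutions are assignments $X\to\Gamma^*$.
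2. The *distance* between two finite unions of transducers is $\infty$ if their domains differ. Otherwise it is the least $k\le\infty$ such that, on every input, each output of either union is within edit distance $k$ of some output of the other.
3. TED asks, given two such unions and $k\in\mathbb N$, whether their distance is at most $k$.

**Remark 2 (Weighted edits).** All results hold when the costs of edits are given by a metric on $\Gamma\cup\{\epsilon\}$ with values in $\mathbb N\cup\{\infty\}$. This includes the Hamming distance and the distance with insertions and deletions only. The costs replace the unit costs in Lemmas 4 and 15. In Section 3.2, each step receives a fixed cost, and these costs sum to at most $k$. Nothing else changes.

## 3. Bounded edit distance is algebraic

**Theorem 3.** *For every $k$, the relation $E_k$ is algebraic.*

For $k=0$ this follows from an embedding of $\Gamma^*$ into integer matrices, so we assume $k\ge1$. Section 3.1 proves three independent lemmas. Section 3.2 takes an arbitrary sequence of pairs from $E_k$ and builds a numbering of positions that the edits do not disturb. Section 3.3 uses it to cover infinitely many of these pairs by one algebraic subset of $E_k$. A diagonal argument then gives the theorem.

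*Intuition.* An insertion shifts all later positions. We number positions differently, so that each of the $k$ edits changes only a bounded part of the numbered word. The lists of short numbered factors of $u$ and $v$ then differ by a sum of $k$ local changes, and this is an algebraic condition. Local changes in such a sum may cancel one another, so we must also show that the condition implies $\mathit{ed}(u,v)\le k$.

### 3.1 Three tools

The first lemma allows blocks of negative length. Let $F$ be the free group on $\Gamma$.

**Lemma 4.** *There is a metric $d$ on $F$ that is invariant under left and right multiplication and agrees with $\mathit{ed}$ on $\Gamma^*$.*

*Proof.* A *pairing* of a word $w$ over $\Gamma\cup\Gamma^{-1}$ is a non-crossing partial matching of its positions in which every pair joins a positive and a negative letter. Each unmatched position costs 1, and a pair $\{a,b^{-1}\}$ costs 1 if $a\ne b$ and 0 otherwise. Let $\|w\|$ be the least cost. It is subadditive and invariant under inversion and cyclic rotation.

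Inserting two adjacent inverse letters does not increase $\|w\|$, since they can be paired. Neither does deleting them:

- If they are paired together or both unmatched, drop them.
- If exactly one is matched, leave its partner unmatched.
- If they have two other partners, pair those partners. This creates no crossing, because the deleted positions are adjacent, and does not increase the cost, by the triangle inequality.

So $\|\cdot\|$ is well defined on $F$ and invariant under conjugation. It vanishes only at the identity. Put $d(g,h)=\|gh^{-1}\|$. For $u,v\in\Gamma^*$, the pairings of $uv^{-1}$ are exactly the alignments of $u$ with $v$, so $d(u,v)=\mathit{ed}(u,v)$. ∎

The second lemma turns an identity between factor counts into a sequence of replacements.

**Lemma 5.** *For all $k\ge0$ and $c,m\ge1$ there is $L=L(k,c,m)\ge2$ such that the following holds over every alphabet. Let $U,V$ have a common prefix and a common suffix of length $L$. Assume that no letter occurs twice in $V$ or more than $m$ times in $U$. For $1\le j\le k$, let $|P_j|,|Q_j|\ge L$ and $1\le|A_j|,|B_j|\le c$. Suppose that*
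$$N_W(U)-N_W(V)=\sum_{j=1}^k\big(N_W(P_jA_jQ_j)-N_W(P_jB_jQ_j)\big)\quad\text{whenever }1\le|W|\le L.\tag{1}$$
*Then $U$ can be turned into $V$ by replacing occurrences of $A_j$ by $B_j$, using each $j$ at most once.*

*Proof.* If every factor of $U$ of length 2 occurs in $V$, then $U=V$. Indeed, the two words have the same first and last letters, and each letter has at most one successor in $V$. This settles $k=0$ with $L=2$.

For $k\ge1$ put $L'=L(k-1,c,m+c)$, $D=L'+c$ and $L=2kcmD+2$. If $U\ne V$, choose $i$ such that $U[i..i+1]$ does not occur in $V$. This factor lies neither in the common prefix nor in the common suffix. Hence the words
$$W_s=U[i-sD\,..\,i+1+sD]\qquad(0\le s\le kcm)$$
are defined. They have length at most $L$, and none occurs in $V$.

By (1), each $W_s$ occurs more often in $P_jA_jQ_j$ than in $P_jB_jQ_j$ for some $j$. So one of its occurrences in $P_jA_jQ_j$ meets $A_j$. That occurrence places some position $p$ of $U$ on some position $t$ of $A_j$. Since $U[p]=A_j[t]$, there are at most $kcm$ possible triples $(j,t,p)$. Thus two indices $s<s'$ give the same triple.

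The position $p$ lies in $W_s$, so $W_{s'}$ contains $U[p-D..p+D]$. Therefore $U$ contains $A_j$, preceded by the last $L'$ letters of $P_j$ and followed by the first $L'$ letters of $Q_j$. Replace this occurrence of $A_j$ by $B_j$.

The new word has each letter at most $m+c$ times and shares a prefix and a suffix of length $L'$ with $V$. It satisfies (1) for $|W|\le L'$, with the $j$-th summand removed. The induction hypothesis applies. ∎

The third lemma provides the polynomial equations. Fix a finite set of *types* $t$, each with an arity $d_t$ and a rational series $G_t:\Gamma^*\to\mathbb Z[z_1^{\pm1},\dots,z_{d_t}^{\pm1}]$. For $x\in\mathbb Z^{d_t}$, let $\nu_{u,v}(t,x)$ be the coefficient of $z^x$ in $G_t(u)-G_t(v)$.

A *template* over a finite set $Y$ of variables is a finite formal sum $\sum_i\varepsilon_i[t_i,\bar y_i]$, with $\varepsilon_i\in\mathbb Z$ and $\bar y_i\in Y^{d_{t_i}}$. For $g:Y\to\mathbb C$, its *instance* is the function $\nu_g=\sum_i\varepsilon_i[t_i,g(\bar y_i)]$, where $[t,x]$ denotes the indicator function of $(t,x)$.

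**Lemma 6.** *For every template, the relation $\{(u,v):\nu_{u,v}=\nu_g\text{ for some }g:Y\to\mathbb Z\}$ is algebraic.*

*Proof.* Write $\nu=\nu_{u,v}$ and $m=|Y|$. We give two algebraic conditions that are clearly necessary, and then show that together they suffice.

**Condition (a).** For all $t$ and $l\le d_t$, the $l$-th coordinate takes at most $m$ values on the support of $\nu(t,\cdot)$.

To express this, put $D=G_t(u)-G_t(v)$ and take disjoint copies $z^{(0)},\dots,z^{(m)}$ of the variables. Let $\partial_i=z_l^{(i)}\,\partial/\partial z_l^{(i)}$. In
$$\prod_{i<i'}(\partial_i-\partial_{i'})\ \prod_{i=0}^mD(z^{(i)}),$$
the monomial with exponents $x^{(0)},\dots,x^{(m)}$ has coefficient $\prod_{i<i'}(x_l^{(i)}-x_l^{(i')})\prod_i\nu(t,x^{(i)})$. So the expression vanishes exactly when (a) holds for $t$ and $l$. After expansion, it is a polynomial in values of rational series at $u$ and $v$.

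**Condition (b).** Let $m'=m+m\sum_td_t$. Let $M(\nu)$ be the vector of the moments $\sum_x\nu(t,x)x^e$, for all $t$ and all $e\in\{0,\dots,2m'\}^{d_t}$. We require that $M(\nu)$ lie in the Zariski closure $Z$ of $\{M(\nu_g):g\in\mathbb C^Y\}$.

The variety $Z$ is defined over $\mathbb Q$. Each moment is obtained from $G_t(u)-G_t(v)$ by applying derivations $z_l\,\partial/\partial z_l$ and setting $z=1$. So (b) is algebraic.

**Sufficiency.** Assume (a) and (b). Let $S$ be the set of integers that occur as coordinates in the support of $\nu$. By (a), the disjoint union $Y'=Y\sqcup S$ has at most $m'$ elements.

The image of a complex polynomial map is constructible, so its Zariski and Euclidean closures coincide. Choose $g_n:Y\to\mathbb C$ with $M(\nu_{g_n})\to M(\nu)$, and put $g_n(s)=s$ for $s\in S$. Then
$$\nu_{g_n}-\nu=\sum_i\varepsilon_i[t_i,g_n(\bar y_i)]\tag{2}$$
for one fixed template over $Y'$, and the moments of (2) tend to 0.

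Pass to a subsequence on which each $|g_n(y)-g_n(y')|$ either tends to 0 or stays above a fixed $\delta>0$. The first alternative is an equivalence relation on $Y'$. For a class $I$, fix $y_0\in I$, put $a_n=g_n(y_0)$, and define
$$f_{I,n}(\xi)=\prod_{y\notin I}\Big(1+\frac{\xi-a_n}{a_n-g_n(y)}\Big)\cdot\begin{cases}(\xi/a_n)^{m'}&\text{if }|a_n|\ge1,\\ 1&\text{otherwise.}\end{cases}$$
This polynomial has degree at most $2m'$. Its coefficients are bounded in $n$, because each of the at most $m'$ factors of the product has coefficients $O(1+|a_n|)$. It vanishes at $g_n(y)$ for $y\notin I$, and its value at $g_n(y)$ tends to 1 for $y\in I$.

Fix a type $t$ and classes $I_1,\dots,I_{d_t}$. Sum the function $\prod_lf_{I_l,n}(x_l)$ against the part of (2) of type $t$. The result is a combination of moments with bounded coefficients, so it tends to 0. It also tends to the sum of those $\varepsilon_i$ with $t_i=t$ and $\bar y_i\in I_1\times\dots\times I_{d_t}$. Every such sum is therefore 0.

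Distinct elements of $S$ lie in distinct classes. Choose $g:Y'\to\mathbb Z$ that is constant on classes and is the identity on $S$. Then $\nu_g-\nu=0$. ∎

### 3.2 Positions that are preserved by edits

Fix a sequence $(u_n,v_n)$ in $E_k$. Choose words $u_n=w_n^0,\dots,w_n^k=v_n$ in which consecutive words differ by at most one edit. *Step $j$* is the passage from $w_n^{j-1}$ to $w_n^j$. We repeatedly pass to subsequences without changing notation.

Right contexts *converge* to a finite word if they eventually equal it. They converge to an infinite word if each of its prefixes is eventually a prefix of them. Left contexts are treated symmetrically. Over a finite alphabet, every sequence of contexts has a convergent subsequence.

We first turn periodic contexts into blocks.

**Lemma 7.** *On a subsequence, there are a rational function $\kappa:\Gamma^*\to\Lambda^*$, a morphism $\pi:\Lambda^*\to\Gamma^*$ with $\pi\circ\kappa=\mathrm{id}$, and factorisations*
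$$\kappa(w_n^{j-1})=p_{n,j}\,\alpha_j\,q_{n,j},\qquad\kappa(w_n^j)=p_{n,j}\,\beta_j\,q_{n,j}$$
*with the following properties.*

1. *The words $\alpha_j,\beta_j$ do not depend on $n$, and $\mathit{ed}(\pi(\alpha_j),\pi(\beta_j))\le1$.*
2. *The contexts $p_{n,j},q_{n,j}$ are nonempty and converge to limits $p_j,q_j$.*
3. *Every limit that is infinite and ultimately periodic is ultimately constant.*

*Proof.* Start with $\kappa(u)=\triangleright u\triangleleft$, where $\pi$ erases the two new endmarkers. Properties 1 and 2 hold on a subsequence.

Suppose that some limit has least eventual period at least 2. Its periodic part contains a factor $ab$ with $a\ne b$, and neither letter is an endmarker. For each $j$, if $p_j$ ends in $a$, move that letter from the left context into $\alpha_j$ and $\beta_j$. If $q_j$ begins with $b$, do the same on the right. The contexts remain nonempty, and no occurrence of $ab$ now crosses a boundary of a factorisation.

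Replace every occurrence of $ab$ by a new letter, which $\pi$ maps to $\pi(ab)$. This is a rational function, and it preserves properties 1 and 2. A limit is ultimately periodic after the replacement exactly when it was before. No least eventual period grows, and the chosen one decreases. The process therefore terminates. ∎

**Cores.** Consider step $j$, and omit the indices $n,j$ where possible. Write $p=p'a^s$ and $q=b^tq'$, where $a^s$ is the last block of $p$ and $b^t$ is the first block of $q$. On a subsequence, the letters $a,b$ are fixed, and each of $s,t$ is constant or tends to infinity.

The *cores* of the step are $a^s\alpha b^t$ and $a^s\beta b^t$. Their blocks are blocks of the whole words. Each has length $e+\iota s+\iota't$ for a constant $e$. Here $\iota=1$ for the first block of a core, $\iota'=1$ for the last block, and these coefficients are 0 otherwise.

**Symbols and weights.** Let $T,R$ be positive integers and let $\psi:\mathbb Z/T\to\mathbb Z$ satisfy $|\psi|<R$.

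- A block $a^\ell$ with $\ell<R$ is *short*. Its symbol is $(a,\ell)$ and its weight is 0.
- A block $a^\ell$ with $\ell\ge R$ is *long*. Its symbol is $\langle a,\ell\bmod T\rangle$ and its weight is $\ell-\psi(\ell\bmod T)>0$.

We add a padding symbol $\#$, which counts as long and has weight 1. Let $\Theta$ be the resulting finite set of symbols.

**Lemma 8.** *On a subsequence, one can choose $T,R,\psi$ and, for each step, integers $s^\circ,t^\circ$ such that the following holds with $\sigma=s-s^\circ$ and $\tau=t-t^\circ$.*

1. *If $s$ is constant then $\sigma=0$, and if $t$ is constant then $\tau=0$.*
2. *A core block of length $e+\iota s+\iota't$ has weight $\iota\sigma+\iota'\tau$. Its symbol does not depend on $n$, and it is long exactly when its length tends to infinity.*

*In particular, the two cores of a step have the same total weight $\sigma+\tau$.*

*Proof.* On a subsequence, the $2k$ sequences $s,t$ converge in the profinite integers $\widehat{\mathbb Z}$, to limits $\hat s,\hat t$. Let $H$ be the subgroup generated by these limits and 1.

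The group $\widehat{\mathbb Z}/\mathbb Z$ is torsion-free. Indeed, if $mh=n\in\mathbb Z$ with $m\ge1$, then $m$ divides $n$, and so $h=n/m$ because $\widehat{\mathbb Z}$ is torsion-free. Thus $H/\mathbb Z$ is free abelian, and there is a homomorphism $\chi:H\to\mathbb Z$ with $\chi(1)=1$. Put $s^\circ=\chi(\hat s)$ and $t^\circ=\chi(\hat t)$. This gives property 1.

The length of each core block has a limit $\hat\ell\in H$. Choose $T$ such that distinct limits are distinct modulo $T$. Put $\psi(\hat\ell\bmod T)=\chi(\hat\ell)$ for these limits, and $\psi=0$ elsewhere. Choose $R$ greater than $\max|\psi|$ and than all constant lengths of core blocks.

For large $n$, a block whose length tends to infinity is long and has a fixed symbol. Its weight is $e+\iota s+\iota't-\chi(e+\iota\hat s+\iota'\hat t)=\iota\sigma+\iota'\tau$. For a block of constant length, both the weight and $\iota\sigma+\iota'\tau$ are 0. ∎

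Cumulative weight is thus preserved by the edits, but it does not separate consecutive short blocks. For those we need a second coordinate.

Let $\mathrm{sym}(u)$ be the sequence of symbols of the blocks of $\kappa(u)$, padded with infinitely many $\#$ on both sides. Step $j$ replaces a fixed nonempty word $A_j$ over $\Theta$ by a fixed nonempty word $B_j$, namely the symbols of the two cores. On a subsequence, the contexts of this replacement converge to a left-infinite word $P_j$ and a right-infinite word $Q_j$.

For $W\in\Theta^+$ put
$$\Delta_j(W)=N_W(PA_jQ)-N_W(PB_jQ),$$
where $P$ is a suffix of $P_j$ and $Q$ is a prefix of $Q_j$, both of length at least $|W|-1$. The value does not depend on their choice, since occurrences that miss the core cancel. Taking them longer shows that
$$\Delta_j(W)=\sum_{a\in\Theta}\Delta_j(Wa)=\sum_{a\in\Theta}\Delta_j(aW).\tag{3}$$

**Lemma 9.** *There are $r\ge1$ and $\theta:\Theta^r\to\mathbb Z$ such that $\theta(W)>0$ whenever $W$ consists of short symbols, and $\sum_{W\in\Theta^r}\theta(W)\Delta_j(W)=0$ for all $j$.*

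*Intuition.* Otherwise a linear combination of the $\Delta_j$ is an invariant measure. Such a measure must be concentrated on periodic words, which Lemma 7 has excluded.

*Proof.* Suppose not. For each $r$, the equations define a rational subspace of $\mathbb R^{\Theta^r}$ and the inequalities define an open convex cone. The two are disjoint, since otherwise they would share an integer point. Separating them gives a combination $\mu_r$ of the $\Delta_j$ that is nonzero and nonnegative on $\Theta^r$ and vanishes on the words of $\Theta^r$ that contain a long symbol. By (3), the last two properties also hold for shorter words.

The $\Delta_j$ span a finite-dimensional space of functions on $\Theta^+$. Normalise the $\mu_r$ in this space and take a limit point $\mu=\sum_jc_j\Delta_j$. Then $\mu$ is nonzero and nonnegative, satisfies (3), and vanishes on every word with a long symbol. It therefore defines a shift-invariant measure on $\Theta^{\mathbb Z}$ of finite total mass $M>0$.

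**Words with a large period have measure zero.** Let $W$ be at least as long as all $A_j$ and $B_j$, and let its least period exceed $|W|/2$. Any two occurrences of $W$ are more than $|W|/2$ apart. Shift invariance gives $\mu(W)\le2M/|W|$.

At most four occurrences of $W$ can meet a given core, so $|\Delta_j(W)|\le4$. Hence $\mu(W)$ belongs to the finite set $\{\sum_jc_jn_j:n_j\in\mathbb Z,\ |n_j|\le4\}$. It follows that there is $\ell_0$ such that $\mu(W)=0$ whenever $|W|\ge\ell_0$ and the least period of $W$ exceeds $|W|/2$.

**Words of positive measure have a bounded period.** Let $\mu(W)>0$ and $|W|\ge\ell_0$. All prefixes of $W$ have positive measure. So for $\ell_0\le\ell\le|W|$, the prefix of length $\ell$ has least period $h_\ell\le\ell/2$.

For $\ell<|W|$ we have $h_\ell+h_{\ell+1}\le\ell$. By Fine and Wilf, $h_\ell$ divides $h_{\ell+1}$, and it follows that $h_{\ell+1}=h_\ell$. Thus $W$ has a period at most $\ell_0$.

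**The contradiction.** There are arbitrarily long words $W$ with $\mu(W)>0$. Each consists of short symbols and has $\Delta_j(W)\ne0$ for some $j$. It therefore has an occurrence in $P_jA_jQ_j$ or $P_jB_jQ_j$ that meets the core.

By symmetry, we may assume that for one $j$ these occurrences cover the last symbol of a core and arbitrarily long prefixes of $Q_j$. Then $t$ is constant, and $Q_j$ is periodic and consists of short symbols. Short symbols determine their blocks, so $q_j$ is $b^t$ followed by the periodic word spelled by $Q_j$. Adjacent blocks have different letters, so $q_j$ is not ultimately constant. This contradicts Lemma 7. ∎

### 3.3 The algebraic relation

**Encoding.** Put $c=r+1+\max_j\max(|A_j|,|B_j|)$ and let $L=L(k,c,1)$ be given by Lemma 5.

For any $u\in\Gamma^*$, write $\mathrm{sym}(u)=(\varsigma_i)_{i\in\mathbb Z}$, with the blocks of $\kappa(u)$ at the indices $1,\dots,m$. Let $W_i=\varsigma_i\cdots\varsigma_{i+r-1}$ be the *window* at $i$. Define integer *coordinates* by
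$$x_{1-r}=y_{1-r}=0,\qquad x_{i+1}-x_i=\text{the weight at index }i,\qquad y_{i+1}-y_i=\theta(W_i).$$
The $i$-th *entry* is $e_i=(W_i,x_i,y_i)$. Put
$$\mathrm{enc}(u)=e_{1-r-L}\cdots e_{m+1+L},\qquad\mathrm{end}(u)=(x_{m+1},y_{m+1}).$$
The first $L$ entries of $\mathrm{enc}(u)$ do not depend on $u$, and the last $L$ depend only on $\mathrm{end}(u)$.

**Lemma 10.**

1. *For every $u$, the entries of $\mathrm{enc}(u)$ are pairwise distinct.*
2. *For all large $n$ and all $j$, we have $\mathrm{end}(w_n^{j-1})=\mathrm{end}(w_n^j)$ and*
$$\mathrm{enc}(w_n^{j-1})=X\,\tilde P\tilde A\tilde Q\,X',\qquad\mathrm{enc}(w_n^j)=X\,\tilde P\tilde B\tilde Q\,X',$$
*where $|\tilde P|=|\tilde Q|=L$. Each of $\tilde A,\tilde B$ consists of the entries of a core, the $r$ entries before it and the entry after it. They have length at most $c$, the same first entry and the same last entry.*

*Proof.* (1) Suppose that $e_i=e_{i'}$ with $i<i'$. Since $x_i=x_{i'}$, the symbols $\varsigma_i,\dots,\varsigma_{i'-1}$ are short. Since $W_i=W_{i'}$, induction shows that $\varsigma_{i'},\dots,\varsigma_{i'+r-1}$ are short too. Then $\theta$ is positive on $W_i,\dots,W_{i'-1}$, so $y_{i'}>y_i$, a contradiction.

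(2) The entries at least $r$ places before the start of the core are unaffected by the step. Consider corresponding entries after the core. Their windows agree, and their $x$-coordinates agree by Lemma 8. For large $n$, their $y$-coordinates differ by $\sum_W\theta(W)\Delta_j(W)$, which is 0 by Lemma 9. The padding provides $\tilde P$ and $\tilde Q$. ∎

We call $(\tilde P,\tilde A,\tilde B,\tilde Q)$ the *cell* of step $j$ for the $n$-th pair. A map $g:\mathbb Z\to\mathbb Z$ acts on entries by $g(W,x,y)=(W,g(x),g(y))$, and so it acts on cells. It need not be injective or monotone.

**Evaluation.** Let $e,e'$ be entries with $x$-coordinates $x,x'$, and let $\varsigma$ be the first symbol of the window of $e$. Define an element of $F$ by
$$\mathrm{val}(e,e')=\begin{cases}\pi(a)^\ell&\text{if }\varsigma=(a,\ell),\\ \pi(a)^{x'-x+\psi(h)}&\text{if }\varsigma=\langle a,h\rangle,\\ 1&\text{if }\varsigma=\#.\end{cases}$$
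The value of a sequence of entries is the product of these elements over consecutive pairs. Thus $\mathrm{val}(\mathrm{enc}(u))=u$.

**Lemma 11.** *For every cell and every $g:\mathbb Z\to\mathbb Z$, replacing $g(\tilde A)$ by $g(\tilde B)$ in any sequence of entries changes its value by distance at most 1.*

*Proof.* The first entries of $g(\tilde A)$ and $g(\tilde B)$ coincide, and so do the last entries. The $r$ entries before the core contribute the same element to both values. By Lemma 4, it suffices to compare the contributions of the cores.

Let $x$ be the $x$-coordinate at the start of the cores. By Lemma 8, the coordinate is $x+\sigma$ at every inner block boundary and $x+\sigma+\tau$ at the end. Put
$$s'=s^\circ+g(x+\sigma)-g(x),\qquad t'=t^\circ+g(x+\sigma+\tau)-g(x+\sigma).$$
If $s$ is constant then $s'=s$, and likewise for $t$.

We claim that a core block of length $e+\iota s+\iota't$ is evaluated with the exponent $e+\iota s'+\iota't'$. For a short block this follows from the previous observation. For a long block, its $\psi$-value is its length minus its weight, that is, $e+\iota s^\circ+\iota't^\circ$. The difference of its new coordinates is $\iota(s'-s^\circ)+\iota'(t'-t^\circ)$, and the claim follows.

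The two cores therefore contribute $\pi(a)^{s'}\pi(\alpha)\pi(b)^{t'}$ and $\pi(a)^{s'}\pi(\beta)\pi(b)^{t'}$. Their distance is at most 1 by Lemmas 4 and 7. ∎

A cell has bounded length. So there are finitely many possibilities for its windows and for the pattern of equalities among its coordinates. Pass to a subsequence on which these are fixed for each $j$. Let $(\tilde P_j,\tilde A_j,\tilde B_j,\tilde Q_j)$ be the cell of step $j$ for the first remaining pair. The cell of step $j$ for every remaining pair is its image under some map $\mathbb Z\to\mathbb Z$.

Let $C$ be the set of all pairs $(u,v)$ such that $\mathrm{end}(u)=\mathrm{end}(v)$ and there are $g_1,\dots,g_k:\mathbb Z\to\mathbb Z$ with
$$N_W(\mathrm{enc}(u))-N_W(\mathrm{enc}(v))=\sum_{j=1}^k\Big(N_W\big(g_j(\tilde P_j\tilde A_j\tilde Q_j)\big)-N_W\big(g_j(\tilde P_j\tilde B_j\tilde Q_j)\big)\Big)\tag{4}$$
for every sequence $W$ of entries with $1\le|W|\le L$.

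**Lemma 12.** *The relation $C$ contains all remaining pairs $(u_n,v_n)$, is contained in $E_k$, and is algebraic.*

*Proof.* For the first claim, use Lemma 10(2) and add up the changes of $N_W$ over the $k$ steps.

For the second, let $(u,v)\in C$. The words $\mathrm{enc}(u)$ and $\mathrm{enc}(v)$ have no repeated letters, and they share a prefix and a suffix of length $L$. By (4) and Lemma 5, at most $k$ replacements $g_j(\tilde A_j)\to g_j(\tilde B_j)$ turn the first into the second. Lemma 11 gives $d(u,v)\le k$, so $\mathit{ed}(u,v)\le k$ by Lemma 4.

For the third, take as types the sequences $t$ of $l$ windows, where $1\le l\le L$, with arity $2l$. Let
$$G_t(u)=\sum z^{(x_i,y_i,\dots,x_{i+l-1},y_{i+l-1})},$$
summed over the factors $e_i\cdots e_{i+l-1}$ of $\mathrm{enc}(u)$ whose windows are $t$.

We check that $G_t$ is a rational series. A rational function can output, for each index $i$ of $\mathrm{enc}(u)$, a header letter containing $W_i$, followed by one tally letter for each letter of the $i$-th block if that block is long. Up to additive constants, $x_i$ and $y_i$ are sums of integers attached to the letters before the $i$-th header. A weighted automaton guesses $i$ and checks the $l$ headers. It multiplies each variable by the appropriate powers until the header for that variable is reached. This computes $G_t$.

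The same argument shows that $u\mapsto z^{\mathrm{end}(u)}$ is rational. So the condition $\mathrm{end}(u)=\mathrm{end}(v)$ is algebraic. Finally, introduce one variable for each $j$ and each coordinate value in the $j$-th cell. Then (4) says that $\nu_{u,v}$ is an integer instance of one fixed template, and Lemma 6 applies. ∎

*Proof of Theorem 3.* List the algebraic relations contained in $E_k$ as $C_1,C_2,\dots$. If no finite union of them equals $E_k$, choose $(u_n,v_n)\in E_k\setminus(C_1\cup\dots\cup C_n)$. Then each $C_i$ contains $(u_n,v_n)$ for only finitely many $n$, which contradicts Lemma 12. So $E_k$ is a finite union of algebraic relations, and is therefore algebraic. ∎

## 4. Threshold edit distance for grammars and transducers

**Theorem 13.**

1. *For every $k$, every set of $k$-constraints over a finite set of variables has a finite subset with the same solutions.*
2. *Given a grammar, a nonterminal $S$ and a $k$-constraint $\varphi$, it is decidable whether every tuple in $[\![S]\!]$ satisfies $\varphi$.*
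3. *TED is decidable for finite unions of copyful SST and for finite unions of yDT. If the distance is finite, it can be computed.*

Section 4.1 derives (1) from Theorem 3. Section 4.2 proves (2) and (3). The proof of Theorem 3 is not effective, but the algorithm never constructs the matrices. They are needed only to prove that it terminates.

### 4.1 Compactness

**Lemma 14.** *Statement (1) of Theorem 13 holds.*

*Proof.* By Theorem 3, one morphism $\rho:\Gamma^*\to\mathbb K^{N\times N}$ serves for all of $E_0,\dots,E_k$. Assign to each variable $x$ an $N\times N$ matrix $Z_x$ of indeterminates. For $\alpha\in(X\cup\Gamma)^*$ and an assignment $h$, the entries of $\rho(h(\alpha))$ are fixed polynomials evaluated at $Z_x=\rho(h(x))$.

Hence each $k$-constraint $\varphi$ has a finite set $I_\varphi$ of polynomials that all vanish at this point exactly when $h$ satisfies $\varphi$. Conjunctions correspond to unions of such sets, and disjunctions to pairwise products.

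By Hilbert's basis theorem, the ideal generated by the sets $I_\varphi$ of the given constraints is generated by finitely many of these sets. The corresponding constraints imply all the others. ∎

### 4.2 The algorithm

We use Makanin's theorem in its standard form: the existential first-order theory of $\Gamma^*$, with concatenation and constants, is decidable [16, 7].

**Lemma 15.** *Implication between finite sets of $k$-constraints is decidable.*

*Proof.* It suffices to construct existential formulas for both $\mathit{ed}(u,v)\le k$ and $\mathit{ed}(u,v)>k$. Write $u=pu'$ and $v=pv'$, where $p$ is the longest common prefix. There are two cases, both described by word equations.

- One of $u',v'$ is empty. Then $\mathit{ed}(u,v)=|u'v'|$, and both comparisons with the fixed number $k$ are existentially definable.
- We have $u'=au''$ and $v'=bv''$ for letters $a\ne b$. Then $\mathit{ed}(u,v)=1+\min\{\mathit{ed}(u'',v''),\mathit{ed}(u',v''),\mathit{ed}(u'',v')\}$.

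The decomposition is unique. So both formulas for $k$ are obtained from those for $k-1$ by conjunction, disjunction and existential quantification. For $k=-1$ they are "false" and "true". ∎

**Certificates.** A *certificate* for $S$ and $\varphi$ assigns to each nonterminal $A$ a finite set $\Phi_A$ of $k$-constraints, with one variable for each component of $A$. It must satisfy two conditions.

- (i) For each rule $A(\bar t)\leftarrow B_1(\bar x_1),\dots,B_m(\bar x_m)$, the constraints $\Phi_{B_1}(\bar x_1),\dots,\Phi_{B_m}(\bar x_m)$ imply $\Phi_A(\bar t)$.
- (ii) $\Phi_S$ implies $\varphi$.

By Lemma 15, it is decidable whether a given assignment is a certificate.

**Lemma 16.** *Every tuple in $[\![S]\!]$ satisfies $\varphi$ if and only if a certificate exists.*

*Proof.* Given a certificate, induction on derivations shows that $[\![A]\!]$ satisfies $\Phi_A$ for every $A$. So $[\![S]\!]$ satisfies $\varphi$.

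Conversely, let $\mathrm{Th}(A)$ be the set of all $k$-constraints that hold on $[\![A]\!]$. By Lemma 14, it has an equivalent finite subset $\Phi_A$. Let $\overline A$ be its set of solutions. Condition (ii) holds because $\varphi\in\mathrm{Th}(S)$.

For (i), fix a rule and $\eta\in\Phi_A$. We show by induction on $i$ that $\eta(\bar t)$ holds on
$$\overline{B_1}\times\dots\times\overline{B_i}\times[\![B_{i+1}]\!]\times\dots\times[\![B_m]\!].$$
For $i=0$ this follows from the definition of $[\![A]\!]$. For the induction step, fix all arguments except the $(i+1)$-st and substitute them as constants. The resulting $k$-constraint holds on $[\![B_{i+1}]\!]$. It therefore belongs to $\mathrm{Th}(B_{i+1})$ and holds on $\overline{B_{i+1}}$. The case $i=m$ is (i). ∎

*Proof of Theorem 13.* Statement (1) is Lemma 14.

For (2), enumerate in parallel the candidate certificates and the tuples of $[\![S]\!]$. Stop on finding a certificate or a tuple that violates $\varphi$. By Lemma 16, exactly one of these events occurs.

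For (3), we simulate all the given machines by one grammar.

- For copyful SST, take one nonterminal for each tuple of states. It generates the register contents that the machines reach together on a common input. Initial values and transitions give the rules.
- For yDT, let the *profile* of an input tree consist of its look-ahead states and the set of transducer states whose translation is defined on it. The profile is determined by the root label and the profiles of the subtrees. Take one nonterminal for each profile, generating the tuples of defined translations. Each label and tuple of profiles gives one rule.

For each set $J$ of machines, add a nonterminal $S_J$. It generates the tuples of outputs on those inputs that lie in the domains of exactly the machines in $J$.

The two unions have the same domain if and only if $[\![S_J]\!]$ is empty for every $J$ that meets only one of them. This is decidable, as for context-free grammars. For $J$ meeting both unions, the requirement that each output be within distance $k$ of some output of the other union is a $k$-constraint. So (2) decides TED.

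If the distance is finite, testing $k=0,1,2,\dots$ computes it. ∎

## 5. Conclusions

We have shown that bounded edit distance is an algebraic relation on words. As a consequence, Ehrenfeucht's compactness property and the decidability of equivalence for copyful SST and yDT extend from equality to every edit threshold.

Two questions remain. The first is quantitative: our proof bounds neither the dimension of the representation in Theorem 3 nor the running time of the algorithm. The second is FED. Theorem 13 shows that its positive instances are recursively enumerable, but we do not know whether it is decidable for these models.
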